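\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}(\Rn)}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}(\Rn)}
\newcommand{\Hrinf}{\mathcal{H}^{r,\infty}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Tlo}{T^{\mathrm{lo}}}
\newcommand{\Thi}{T^{\mathrm{hi}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
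\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof for rough operators on Hardy spaces for FIOs]{A short proof of the bounds for rough pseudodifferential operators on Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Rozendaal's theorem on pseudodifferential operators with $C^{r}_{*}S^{m}_{1,1/2}$ symbols acting on the spaces $\Hps$, $1<p<\infty$, including both of its endpoint statements. We split the symbol according to the ratio of its spatial frequency to the square root of the frequency of the input. For a fixed ratio, a maximal inequality and the Riesz--Thorin theorem give a bound which can be summed as a geometric series. No earlier boundedness theorem for pseudodifferential operators is used.
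\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the main theorem of \cite{Roz22}, which describes how pseudodifferential operators with symbols of limited spatial regularity act on the Hardy spaces for Fourier integral operators (FIOs). Its existing proof combines three earlier boundedness theorems with an interpolation argument for analytic families of rough symbols. We show that it follows from a single estimate for sums of products, together with elementary paraproduct bounds.

\subsection{Setting}

The spaces $\Hp$ are due to Smith \cite{Smith98} for $p=1$, and to Hassell, Portal and Rozendaal \cite{HPR20} for general $p$. They are preserved by suitable FIOs of order zero. For $1<p<\infty$ they lie between $W^{s(p),p}(\Rn)$ and $W^{-s(p),p}(\Rn)$, where
\[
s(p):=\frac{n-1}{2}\Big|\frac{1}{2}-\frac{1}{p}\Big|.
\]
This makes them a natural setting for wave equations with rough coefficients \cite{HR23,LRS25,RS26}. In that application one smooths the coefficients, and one then has to control a remainder whose symbol belongs to a class $C^{r}_{*}S^{m}_{1,1/2}$.

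Rozendaal proved in \cite{Roz23} that operators of order zero in this class are bounded on $\Hp$ if $r>n-1$, and in \cite{Roz22} he relaxed the condition to $r>4s(p)$. Liu, Rozendaal and Song \cite{LRS25} later reached $p=1$ and $p=\infty$, by an argument which takes the result of \cite{Roz22} as an input.

\subsection{Main results}

The following is the principal case of the theorem in question.

\begin{theorem}[Rozendaal]\label{thm:intro}
Suppose that $1<p<\infty$, $r>4s(p)$ and $-r/2+s(p)<s<r-s(p)$. Then $a(x,D)$ is bounded on $\Hps$ for every $a\in C^{r}_{*}S^{0}_{1,1/2}$.
\end{theorem}

The full statement is Theorem \ref{thm:main}. It covers $r\leq 4s(p)$, with a loss of derivatives, as well as the two endpoint values of $s$. Our contribution is the proof.

In \cite{Roz22} the symbol is cut into three parts. A smooth part is handled by the boundedness of $S^{0}_{1,1/2}$ operators on $\Hp$, which comes from \cite{HPR20}. A second part is handled by the theorems of Bourdaud \cite{Bourdaud82} and Marschall \cite{Marschall88} on rough operators on $W^{s,p}(\Rn)$. The third part is placed in an analytic family of symbols of varying regularity, and complex interpolation of the spaces $\Hps$ is applied between $L^{2}(\Rn)$ and the main estimate of \cite{Roz23}.

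None of these results is used here. Of the theory of $\Hp$ we need only the basic facts recalled in Section \ref{sec:Hardy}. Everything else that we quote is textbook harmonic analysis.

\subsection{Overview of the proof}

It suffices to treat operators $f\mapsto\sum_{k}a_{k}f_{k}$, where $f_{k}$ is a piece of $f$ at frequency $2^{k}$. The component of $a_{k}$ at frequency $\lambda 2^{k/2}$ has size $\lambda^{-r}$. Multiplication by it turns the frequencies of $f_{k}$ through an angle $O(\lambda 2^{-k/2})$, and so it couples each sector of width $2^{-k/2}$ to $O(\lambda^{n-1})$ others.

The main point is to fix $\lambda$ and to treat all $k$ at once. After lifting to $\Rn\times\Sph$, the coupling costs at most $\lambda^{n-1}$ on every $L^{u}$ with $1<u<\infty$, and nothing on $L^{2}$. By the Riesz--Thorin theorem it costs $\lambda^{4s(p)+\veps}$ on $L^{p}$. As long as $\lambda\leq 2^{k/2}$, giving up $\sigma$ derivatives gains a factor $\lambda^{-2\sigma}$. The sum over dyadic $\lambda$ therefore converges if $r+2\sigma>4s(p)$, which is the hypothesis of the theorem. The smooth part of the symbol is just the term $\lambda=1$.

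What is left of $a_{k}$ has frequency $\gtrsim 2^{k}$. For this part the Sobolev embeddings and the triangle inequality suffice, except at the two endpoints, which both follow from one Carleson estimate.

Several ingredients come from earlier work. The idea of estimating the coupling by an anisotropic multiplier theorem and the maximal function on the sphere is from \cite{Roz23}, and the idea of improving such an estimate by comparison with $L^{2}$ is from \cite{Roz22}. Our lifting is a variant of the wave packet transform in \cite{HPR20}. The reduction to sums of products is due to Coifman and Meyer \cite{CM78}, and the high frequencies are treated by the usual paraproduct method, as in \cite{Bourdaud82,Marschall88}. Trading an analytic family for a dyadic decomposition is a familiar device, for instance in the study of Bochner--Riesz means.

\subsection{Organization of this article}

Sections \ref{sec:Hardy} and \ref{sec:symbols} define the spaces and the symbols, and reduce the problem to sums of products. Section \ref{sec:prelim} contains the estimates for low and for high spatial frequencies. These are combined in Section \ref{sec:main}.

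\subsection*{Notation}

The dimension $n\geq2$ is fixed, and $\kappa:=(n-1)/4$. We put $\lb\xi\rb:=(1+|\xi|^{2})^{1/2}$ and $\hat{\xi}:=\xi/|\xi|$. The Fourier transform is $\F f(\xi)=\wh{f}(\xi)=\int e^{-ix\cdot\xi}f(x)\,\ud x$, and $W^{t,p}:=\lb D\rb^{-t}L^{p}$. Function spaces are over $\Rn$ unless we indicate otherwise, and $\|\cdot\|_{p}$ is the norm of $L^{p}(\Rn)$. We write $\Sw_{0}$ for the set of Schwartz functions whose Fourier transform has compact support. Finally,
\[
w_{k}(x):=2^{kn}(1+2^{k}|x|)^{-n-1}\qquad(k\geq0),
\]
so that $\|w_{k}\|_{1}$ is finite and independent of $k$.

\section{Hardy spaces for Fourier integral operators}\label{sec:Hardy}

Here we recall the definition of the spaces and the few facts about them that will be needed.

\subsection{Definitions}

Choose non-negative radial functions $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ as follows. The function $\ph$ equals $1$ near the origin and vanishes for $|\xi|>1$. The function $\Psi$ is supported in $\{1/2\leq|\xi|\leq2\}$, and $\int_{0}^{\infty}\Psi(\tau\xi)^{2}\frac{\ud\tau}{\tau}=1$ for $\xi\neq0$. For $\w\in\Sph$ put
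\[
\ph_{\w}(\xi):=\int_{0}^{4}\Psi(\tau\xi)\,\ph\Big(\frac{\hat{\xi}-\w}{\sqrt{\tau}}\Big)\Big(\int_{\Sph}\ph\Big(\frac{e_{1}-\nu}{\sqrt{\tau}}\Big)^{2}\ud\nu\Big)^{-1/2}\frac{\ud\tau}{\tau},
\]
with $\ph_{\w}(0):=0$. These smooth functions are rotations of one another. By \cite[Remark 3.3]{Roz21}, they have the following properties.
\begin{enumerate}
\item[(P1)] If $\xi\in\supp\ph_{\w}$, then $|\xi|\geq1/8$ and $|\hat{\xi}-\w|\leq2|\xi|^{-1/2}$.
\item[(P2)] $|(\w\cdot\partial_{\xi})^{\beta}\partial_{\xi}^{\alpha}\ph_{\w}(\xi)|\leq C_{\alpha,\beta}|\xi|^{\kappa-|\alpha|/2-\beta}$ for all $\alpha$ and $\beta$.
\item[(P3)] The function $\mu(\xi):=\int_{\Sph}\ph_{\nu}(\xi)^{2}\ud\nu$ is bounded, and for all $\alpha$ one has $|\partial^{\alpha}(1/\mu)(\xi)|\leq C_{\alpha}|\xi|^{-|\alpha|}$ if $|\xi|\geq1/2$.
\end{enumerate}
Let $q\in C^{\infty}_{c}(\Rn)$ equal $1$ on $\{|\xi|\leq2\}$, and write $Jf(x,\w):=\ph_{\w}(D)f(x)$.

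\begin{definition}\label{def:Hp}
For $1<p<\infty$ and $s\in\R$, the space $\Hps$ is the set of tempered distributions $f$ for which
\[
\|f\|_{\HT^{s,p}_{FIO}}:=\|q(D)\lb D\rb^{s}f\|_{p}+\|J\lb D\rb^{s}f\|_{L^{p}(\Rn\times\Sph)}
\]
is finite, and $\Hp:=\HT^{0,p}_{FIO}(\Rn)$.
\end{definition}

This is the definition used in \cite{Roz22}. It agrees with that of \cite{HPR20} by \cite[Theorem 1.1]{Roz21}.

\subsection{Properties}

For $1<p<\infty$ and $s\in\R$, the embeddings
\begin{equation}\label{eq:Sobolev}
W^{s+s(p),p}\subseteq\HT^{s,p}_{FIO}\subseteq W^{s-s(p),p}
\end{equation}
are continuous, and the Schwartz class is dense in $\HT^{s,p}_{FIO}$; see \cite[Theorem 7.4 and Proposition 6.6]{HPR20}. Hence $\Sw_{0}$ is dense as well.

The next observation is from \cite[Section 2.1]{Roz23}. We include its proof.

\begin{lemma}\label{lem:mult}
For $1<p<\infty$, the operators $\lb D\rb^{-\kappa}\ph_{\w}(D)$, $\w\in\Sph$, are uniformly bounded on $L^{p}$.
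\end{lemma}

\begin{proof}
After a rotation, $\w=e_{1}$. On $\supp\ph_{e_{1}}$ one has $|\xi_{i}|\leq2|\xi|^{1/2}$ for $i\geq2$, by (P1). So (P2) gives $|\xi^{\alpha}\partial^{\alpha}\ph_{e_{1}}(\xi)|\lesssim|\xi|^{\kappa}$, and $\xi^{\alpha}\partial^{\alpha}(\lb\xi\rb^{-\kappa}\ph_{e_{1}}(\xi))$ is bounded for each $\alpha$. This is the hypothesis of the Marcinkiewicz multiplier theorem \cite[Chapter IV, \S6]{Stein70}.
\end{proof}

\section{Rough symbols}\label{sec:symbols}

We now define the symbol classes, and we express the associated operators in terms of sums of products.

\subsection{Function spaces}

Let $1=\sum_{j\geq0}\psi_{j}$ be a smooth dyadic partition of unity with $\supp\psi_{0}\subseteq\{|\xi|\leq1\}$, and with $\psi_{j}=\psi_{1}(2^{1-j}\cdot)$ supported in $\{2^{j-2}\leq|\xi|\leq2^{j}\}$ for $j\geq1$. Then $\psi_{0}+\dots+\psi_{j}=\psi_{0}(2^{-j}\cdot)$. Put $\psi_{j}:=0$ for $j<0$ and $\wt{\psi}_{j}:=\psi_{j-1}+\psi_{j}+\psi_{j+1}$, so that $\wt{\psi}_{j}=1$ on $\supp\psi_{j}$.

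For $r>0$, the spaces $C^{r}_{*}$ and $\Hrinf$ are defined by the norms
\[
\|b\|_{C^{r}_{*}}:=\sup_{j\geq0}2^{jr}\|\psi_{j}(D)b\|_{\infty},\qquad\|b\|_{\Hrinf}:=\|\lb D\rb^{r}b\|_{\bmo},
\]
where $\|h\|_{\bmo}:=\|q(D)h\|_{\infty}+\|(1-q)(D)h\|_{\BMO}$. One has $\Hrinf\subseteq C^{r}_{*}\subseteq L^{\infty}$. Both norms are translation invariant and equivalent to suprema of pairings with Schwartz functions, so they obey Minkowski's integral inequality.

Call $(\chi_{k})_{k\geq0}\subseteq C^{\infty}_{c}(\Rn)$ \emph{admissible} if $\supp\chi_{k}\subseteq\supp\psi_{k}$ for all $k$, and
\[
\sup_{k\geq0}\max_{|\alpha|\leq n+1}2^{k|\alpha|}\|\partial^{\alpha}\chi_{k}\|_{\infty}<\infty.
\]
Our estimates depend on an admissible sequence only through this supremum. If $(\chi_{k})$ is admissible, then so is $(2^{-kt}\lb\cdot\rb^{t}\chi_{k})$ for each $t\in\R$, and integration by parts gives $|\F^{-1}\chi_{k}|\lesssim w_{k}$.

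We use the following standard forms of the Littlewood--Paley and Bernstein inequalities, for $1<p<\infty$ and $t\in\R$ (see \cite[Chapter IV]{Stein70} and \cite[Chapter 2]{Triebel83}). If $(\chi_{k})$ is admissible, then
\begin{equation}\label{eq:LP1}
\Big\|\Big(\sum_{k}4^{kt}|\chi_{k}(D)f|^{2}\Big)^{1/2}\Big\|_{p}\lesssim\|f\|_{W^{t,p}}.
\end{equation}
If $\supp\wh{h}_{k}\subseteq\{2^{k-3}\leq|\xi|\leq2^{k+1}\}$ for $k\geq3$, then
\begin{equation}\label{eq:LP2}
\Big\|\sum_{k\geq3}h_{k}\Big\|_{W^{t,p}}\lesssim\Big\|\Big(\sum_{k\geq3}4^{kt}|h_{k}|^{2}\Big)^{1/2}\Big\|_{p}.
\end{equation}
If $j\geq0$ and either $\supp\wh{h}\subseteq\supp\psi_{j}$, or $t\geq0$ and $\supp\wh{h}\subseteq\{|\xi|\leq2^{j+3}\}$, then
\begin{equation}\label{eq:Bernstein}
\|h\|_{W^{t,p}}\lesssim2^{jt}\|h\|_{p}.
\end{equation}

\subsection{Rough symbols}

\begin{definition}\label{def:rough}
Let $r>0$, $m\in\R$ and $X\in\{C^{r}_{*},\Hrinf\}$. A function $a(x,\eta)$ on $\R^{2n}$, smooth in $\eta$, belongs to $XS^{m}_{1,1/2}$ if for every $\alpha$ one has
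\[
|\partial_{\eta}^{\alpha}a(x,\eta)|\leq C_{\alpha}\lb\eta\rb^{m-|\alpha|}\quad\text{and}\quad\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{X}\leq C_{\alpha}\lb\eta\rb^{m-|\alpha|+r/2}.
\]
\end{definition}

Such a symbol defines a continuous operator from $\Sw$ to $\Sw'$ by
\[
a(x,D)f(x):=(2\pi)^{-n}\int_{\Rn}e^{ix\cdot\eta}a(x,\eta)\wh{f}(\eta)\,\ud\eta.
\]
By density, it is enough to prove our estimates for $f\in\Sw_{0}$. One of the endpoint statements concerns the symbols
\[
b^{\flat}_{1/2}(x,\eta):=\sum_{k\geq0}\big((1-\ph)(2^{-k/2}D)b\big)(x)\,\psi_{k}(\eta)\qquad(b\in\Hrinf),
\]
which remain when a coefficient $b$ is smoothed.

\subsection{Symbol decomposition}

Fix $r>0$. An \emph{elementary operator} is an operator
\[
Tf=\sum_{k\geq0}a_{k}\,\chi_{k}(D)f\qquad(f\in\Sw_{0}),
\]
where $(\chi_{k})$ is admissible and, for some constant $K$,
\begin{equation}\label{eq:elem}
\|a_{k}\|_{\infty}\leq K,\qquad\|a_{k}\|_{C^{r}_{*}}\leq K2^{kr/2}\qquad(k\geq0).
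\end{equation}
The sum is finite for each $f\in\Sw_{0}$. For the endpoints we consider two further conditions:
\begin{enumerate}
\item[(E1)] $\|a_{k}\|_{\Hrinf}\leq K2^{kr/2}$ for all $k$.
\item[(E2)] There is a $b$ with $\|b\|_{\Hrinf}\leq K$ such that $\psi_{j}(D)a_{k}=2^{kr/2}\psi_{j}(D)b$ whenever $j\geq k/2+2$.
\end{enumerate}
Implicit constants may depend on $K$, but not otherwise on the $a_{k}$.

\begin{lemma}\label{lem:elem}
\leavevmode
\begin{enumerate}
\item If $a\in C^{r}_{*}S^{0}_{1,1/2}$, then $a(x,D)f=\int_{\Rn}T_{z}f\,\lb z\rb^{-n-1}\ud z$ for $f\in\Sw_{0}$, where the $T_{z}$ are elementary, uniformly in $z$. If $a\in\Hrinf S^{0}_{1,1/2}$, then they also satisfy \textup{(E1)} uniformly.
\item If $b\in\Hrinf$, then $b^{\flat}_{1/2}(x,D)\lb D\rb^{r/2}$ is elementary and satisfies \textup{(E1)} and \textup{(E2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put
\[
A_{k}(x,z):=(2\pi)^{-n}\int_{\Rn}e^{iz\cdot\eta}a(x,2^{k}\eta)\wt{\psi}_{k}(2^{k}\eta)\,\ud\eta.
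\]
On the support of the integrand, $|\eta|\leq2$ and $\lb2^{k}\eta\rb$ is comparable to $2^{k}$. Integrating by parts with $(1-\Delta_{\eta})^{n+1}$, we see that $a_{k}:=\lb z\rb^{2n+2}A_{k}(\cdot,z)$ satisfies \eqref{eq:elem} uniformly in $z$, and also (E1) if $a\in\Hrinf S^{0}_{1,1/2}$. The sequence $\chi_{k}(\eta):=\lb z\rb^{-n-1}e^{-i2^{-k}z\cdot\eta}\psi_{k}(\eta)$ is admissible uniformly in $z$. Let $T_{z}$ be the resulting operator. The stated formula follows by summing over $k$ the Fourier inversion formula
\[
a(x,\eta)\psi_{k}(\eta)=\int_{\Rn}A_{k}(x,z)e^{-i2^{-k}z\cdot\eta}\psi_{k}(\eta)\,\ud z.
\]

(2) Take $a_{k}:=2^{kr/2}(1-\ph)(2^{-k/2}D)b$ and $\chi_{k}:=2^{-kr/2}\lb\cdot\rb^{r/2}\psi_{k}$. The operators $(1-\ph)(2^{-k/2}D)$ are uniformly bounded on $L^{\infty}$ and on $\Hrinf$. This gives (E1) and the second bound in \eqref{eq:elem}. They act as the identity on $\psi_{j}(D)b$ if $j\geq k/2+2$, which gives (E2). They annihilate $\psi_{j}(D)b$ if $j<k/2-C$, for a constant $C$ depending only on $\ph$, so that $\|a_{k}\|_{\infty}\lesssim2^{kr/2}\sum_{j\geq k/2-C}2^{-jr}\lesssim1$.
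\end{proof}

\section{Preliminary results}\label{sec:prelim}

The two propositions in this section deal with the frequencies of $a_{k}$ below and above $2^{k-3}$, respectively.

\subsection{Low spatial frequencies}

The following estimate is the core of the proof.

\begin{proposition}\label{prop:low}
Let $1<p<\infty$, $s\in\R$ and $\gamma>4s(p)$, and let $(\chi_{k})$ be admissible. Suppose that $\lambda\geq1$, and that for $k\geq3$ the functions $c_{k}$ satisfy
\[
\|c_{k}\|_{\infty}\leq1\quad\text{and}\quad\supp\wh{c}_{k}\subseteq\{|\xi|\leq\min(\lambda2^{k/2},2^{k-3})\}.
\]
Then $Pf:=\sum_{k\geq3}c_{k}\,\chi_{k}(D)f$ satisfies
\[
\|Pf\|_{\HT^{s,p}_{FIO}}\lesssim\lambda^{\gamma}\|f\|_{\HT^{s,p}_{FIO}}\qquad(f\in\Sw_{0}),
\]
with a constant independent of $\lambda$ and of the $c_{k}$.
\end{proposition}

\begin{proof}
Since $f\in\Sw_{0}$, we may assume that only finitely many $c_{k}$ are nonzero. If $\supp\wh{g}_{k}\subseteq\supp\psi_{k}$, then $c_{k}g_{k}$ has Fourier support in $\{2^{k-3}\leq|\xi|\leq2^{k+1}\}$. So \eqref{eq:LP2} gives
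\begin{equation}\label{eq:product}
\Big\|\sum_{k\geq3}c_{k}g_{k}\Big\|_{W^{t,u}}\lesssim\Big\|\Big(\sum_{k\geq3}4^{kt}|g_{k}|^{2}\Big)^{1/2}\Big\|_{u}\qquad(t\in\R,\ 1<u<\infty).
\end{equation}
By \eqref{eq:LP1}, $P$ is then bounded on each $W^{t,u}$, uniformly in $\lambda$. Together with \eqref{eq:Sobolev}, this disposes of the first term in the norm:
\[
\|q(D)\lb D\rb^{s}Pf\|_{p}\lesssim\|Pf\|_{W^{s-s(p),p}}\lesssim\|f\|_{W^{s-s(p),p}}\lesssim\|f\|_{\HT^{s,p}_{FIO}}.
\]

\smallskip
\emph{Lifting, and the $L^{2}$ bound.}
By (P3) and Plancherel's theorem, $J$ is bounded from $L^{2}(\Rn)$ to $L^{2}(\Rn\times\Sph)$. Its adjoint is $J^{*}F=\int_{\Sph}\ph_{\nu}(D)F(\cdot,\nu)\,\ud\nu$, and $J^{*}J=\mu(D)$. Again by (P3), the functions $\wt{\chi}_{k}:=\chi_{k}/\mu$, $k\geq3$, form an admissible sequence. Put
\[
\wt{P}:=\sum_{k\geq3}c_{k}\,\wt{\chi}_{k}(D),\qquad U:=J\lb D\rb^{s}\wt{P}\lb D\rb^{-s}J^{*}.
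\]
Then $J\lb D\rb^{s}Pf=U(J\lb D\rb^{s}f)$, so it suffices to show that $U$ has norm $O(\lambda^{\gamma})$ on $L^{p}(\Rn\times\Sph)$. On $L^{2}(\Rn\times\Sph)$ it has norm $O(1)$, because $\wt{P}$, like $P$, is bounded on $W^{s,2}$ uniformly in $\lambda$.

\smallskip
\emph{The $L^{u}$ bound.}
Let $1<u<\infty$ and $F\in(L^{2}\cap L^{u})(\Rn\times\Sph)$, and set
\[
F_{k}(\cdot,\nu):=\wt{\chi}_{k}(D)\lb D\rb^{-s}\ph_{\nu}(D)F(\cdot,\nu).
\]
Suppose that $\ph_{\w}(D)(c_{k}F_{k}(\cdot,\nu))\neq0$. Then there are $\xi\in\supp\wh{c}_{k}$ and $\eta\in\supp\psi_{k}\cap\supp\ph_{\nu}$ with $\zeta:=\xi+\eta\in\supp\ph_{\w}$. Since $|\eta|\geq2^{k-2}$ and $|\zeta|\geq2^{k-3}$, (P1) gives
\[
|\w-\nu|\leq|\w-\hat{\zeta}|+|\hat{\zeta}-\hat{\eta}|+|\hat{\eta}-\nu|\leq\frac{2}{|\zeta|^{1/2}}+\frac{2|\xi|}{|\eta|}+\frac{2}{|\eta|^{1/2}}\leq18\lambda2^{-k/2}.
\]
Consequently,
\[
UF(\cdot,\w)=\lb D\rb^{s}\ph_{\w}(D)\sum_{k\geq3}c_{k}g_{k,\w},\qquad g_{k,\w}:=\int_{|\nu-\w|\leq18\lambda2^{-k/2}}F_{k}(\cdot,\nu)\,\ud\nu.
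\]
The cap in this integral has measure $O(\lambda^{n-1}2^{-2k\kappa})$. So, if $M$ denotes the Hardy--Littlewood maximal operator on $\Sph$, acting in the second variable, then
\[
|g_{k,\w}(x)|\lesssim\lambda^{n-1}2^{-2k\kappa}MF_{k}(x,\w).
\]
Lemma \ref{lem:mult} and \eqref{eq:product} now yield, for each $\w$,
\[
\|UF(\cdot,\w)\|_{u}\lesssim\Big\|\sum_{k\geq3}c_{k}g_{k,\w}\Big\|_{W^{s+\kappa,u}}\lesssim\lambda^{n-1}\Big\|\Big(\sum_{k\geq3}4^{k(s-\kappa)}MF_{k}(\cdot,\w)^{2}\Big)^{1/2}\Big\|_{u}.
\]
Take the $L^{u}$ norm in $\w$. The Fefferman--Stein inequality, which states that $M$ is bounded on $L^{u}(\Sph;\ell^{2})$ (see \cite{GLY09}), allows us to remove $M$ for each fixed $x$. Moreover, \eqref{eq:LP1} and Lemma \ref{lem:mult} give, for almost every $\nu$,
\[
\Big\|\Big(\sum_{k\geq3}4^{k(s-\kappa)}|F_{k}(\cdot,\nu)|^{2}\Big)^{1/2}\Big\|_{u}\lesssim\|\lb D\rb^{-\kappa}\ph_{\nu}(D)F(\cdot,\nu)\|_{u}\lesssim\|F(\cdot,\nu)\|_{u}.
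\]
Hence $U$ has norm $O(\lambda^{n-1})$ on $L^{u}(\Rn\times\Sph)$.

\smallskip
\emph{Interpolation.}
We may assume that $p\neq2$. Take $u$ such that $p$ lies between $2$ and $u$. By the Riesz--Thorin theorem, $U$ has norm $O(\lambda^{(n-1)\theta})$ on $L^{p}(\Rn\times\Sph)$, where $\theta=|\frac{1}{2}-\frac{1}{p}|/|\frac{1}{2}-\frac{1}{u}|$. As $u\to1$ (if $p<2$) or $u\to\infty$ (if $p>2$), the exponent $(n-1)\theta$ tends to $4s(p)$. So it is less than $\gamma$ for a suitable $u$.
\end{proof}

\subsection{High spatial frequencies}

For $b\in\Hrinf$ and $k\geq0$, put
\[
G_{k}b:=\Big(\sum_{j>k}4^{jr}|\psi_{j}(D)b|^{2}\Big)^{1/2}.
\]
The following version of the Carleson estimate of Fefferman and Stein \cite{FS72} is needed only for the endpoints.

\begin{lemma}\label{lem:Carleson}
If $1<u<\infty$, then $\|w_{k}*(G_{k}b)^{u}\|_{\infty}\lesssim\|b\|_{\Hrinf}^{u}$, uniformly in $k\geq0$.
\end{lemma}

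\begin{proof}
Let $\|b\|_{\Hrinf}=1$ and $h:=\lb D\rb^{r}b$, so that $\|h\|_{\BMO}\lesssim1$. By the decay of $w_{k}$, it suffices to show that $\int_{B}(G_{k}b)^{u}\lesssim|B|$ for each ball $B=B(x_{0},2^{-k})$.

The sequence $\chi_{j}:=2^{jr}\lb\cdot\rb^{-r}\psi_{j}$ is admissible, and $G_{k}b=(\sum_{j>k}|\chi_{j}(D)h|^{2})^{1/2}$. Since $\chi_{j}(D)$ annihilates constants for $j\geq1$, we may assume that $h$ has mean zero on $2B$. Write $h=h_{1}+h_{2}$ with $h_{1}:=h\mathbf{1}_{2B}$. By \eqref{eq:LP1} and the John--Nirenberg inequality, the contribution of $h_{1}$ is at most a multiple of $\|h_{1}\|_{u}^{u}\lesssim|B|$. For $x\in B$ one has
\[
|\chi_{j}(D)h_{2}(x)|\lesssim2^{-j}\int_{\Rn\setminus2B}\frac{|h(y)|}{|y-x_{0}|^{n+1}}\,\ud y\lesssim2^{k-j},
\]
because the mean of $|h|$ over $2^{i}B$ is $O(i)$ for $i\geq1$. This is square summable over $j>k$.
\end{proof}

\begin{proposition}\label{prop:high}
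Let $T$ be elementary, and put
\[
\Thi f:=\sum_{k\geq0}\sum_{j\geq k-2}(\psi_{j}(D)a_{k})\,\chi_{k}(D)f.
\]
Let $1<p<\infty$, and let $t,v\in\R$ satisfy $t-v<r/2$. Then $\|\Thi f\|_{W^{t,p}}\lesssim\|f\|_{W^{v,p}}$ for $f\in\Sw_{0}$, in each of the following cases:
\begin{enumerate}
\item $t<r$ and $v>-r/2$;
\item $t=r$, and \textup{(E1)} holds;
\item $v=-r/2$, and \textup{(E2)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\|f\|_{W^{v,p}}=1$. Put $f_{k}:=\chi_{k}(D)f$, so that $\|f_{k}\|_{p}\lesssim2^{-kv}$, and put $h_{j,k}:=(\psi_{j}(D)a_{k})f_{k}$ for $j\geq k-2$. The Fourier support of $h_{j,k}$ lies in $\{|\xi|\leq2^{j+3}\}$, and it lies in $\{2^{j-3}\leq|\xi|\leq2^{j+1}\}$ if $j\geq k+3$. By \eqref{eq:Bernstein} and \eqref{eq:elem},
\begin{equation}\label{eq:hjk}
\|h_{j,k}\|_{W^{\tau,p}}\lesssim2^{j(\tau-r)}2^{k(r/2-v)}\qquad(\tau\geq0).
\end{equation}

(1) Take $\tau:=\max(t,0)$. Then $\tau<r$ and $\tau<v+r/2$, so summing \eqref{eq:hjk} gives $\|\Thi f\|_{W^{t,p}}\lesssim\sum_{k}2^{k(\tau-r/2-v)}\lesssim1$.

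(2) Here $v>r/2$, so the terms with $j\leq k+2$ are summable by \eqref{eq:hjk} with $\tau=r$. For the others, fix $k$. Since $f_{k}=\wt{\psi}_{k}(D)f_{k}$, H\"older's inequality gives $|f_{k}|^{p}\lesssim w_{k}*|f_{k}|^{p}$. By \eqref{eq:LP2}, Lemma \ref{lem:Carleson} and (E1),
\[
\Big\|\sum_{j\geq k+3}h_{j,k}\Big\|_{W^{r,p}}^{p}\lesssim\int(G_{k}a_{k})^{p}|f_{k}|^{p}\lesssim\int\big(w_{k}*(G_{k}a_{k})^{p}\big)|f_{k}|^{p}\lesssim2^{kp(r/2-v)}.
\]
The $p$th roots of these bounds are summable in $k$.

(3) Here $t<0$. By \eqref{eq:Bernstein}, it therefore suffices to show that $\|\psi_{i}(D)\Thi f\|_{p}\lesssim i+1$ for $i\geq0$. By \eqref{eq:hjk} one has $\|h_{j,k}\|_{p}\lesssim2^{(k-j)r}$, so the terms with $k\leq i+7$ contribute $O(i+1)$. If $k\geq i+8$, then $\psi_{i}(D)h_{j,k}=0$ unless $|j-k|\leq2$, and in that case $j>i$ and $j\geq k/2+2$. By (E2) and the Cauchy--Schwarz inequality,
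\[
\sum_{k\geq i+8}\sum_{|j-k|\leq2}|h_{j,k}|\lesssim(G_{i}b)\,g,\qquad\text{where }g:=\Big(\sum_{k}2^{-kr}|f_{k}|^{2}\Big)^{1/2}.
\]
Thus the contribution of these terms is bounded pointwise by a multiple of
\[
w_{i}*\big((G_{i}b)g\big)\leq\big(w_{i}*(G_{i}b)^{p'}\big)^{1/p'}(w_{i}*g^{p})^{1/p}\lesssim(w_{i}*g^{p})^{1/p},
\]
where $\frac{1}{p}+\frac{1}{p'}=1$ and we used Lemma \ref{lem:Carleson}. The last function has $L^{p}$ norm $\lesssim\|g\|_{p}\lesssim1$, by \eqref{eq:LP1}.
\end{proof}

\section{Main result}\label{sec:main}

The following theorem is \cite[Theorem 5.1]{Roz22}. It is stated there with $\sigma=0$ if $2s(p)<r/2$, and with $\sigma=2s(p)-r/2+\veps$ for $\veps\in(0,r/2]$ otherwise. Both choices satisfy \eqref{eq:sigma}, and the first gives Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $r>0$, $m\in\R$ and $1<p<\infty$, and suppose that
\begin{equation}\label{eq:sigma}
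\sigma\geq0\quad\text{and}\quad\sigma>2s(p)-r/2.
\end{equation}
Then
\[
a(x,D):\HT^{s+m+\sigma,p}_{FIO}(\Rn)\to\Hps
\]
is bounded in each of the following cases:
\begin{enumerate}
\item $a\in C^{r}_{*}S^{m}_{1,1/2}$ and $-r/2+s(p)-\sigma<s<r-s(p)$;
\item $a\in\Hrinf S^{m}_{1,1/2}$ and $-r/2+s(p)-\sigma<s\leq r-s(p)$;
\item $a=b^{\flat}_{1/2}$ with $b\in\Hrinf$, $m=-r/2$ and $-r/2+s(p)-\sigma\leq s\leq r-s(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $a(x,D)\lb D\rb^{-m}$ has the symbol $a(x,\eta)\lb\eta\rb^{-m}$, of order zero, and Lemma \ref{lem:elem} applies to it. By Minkowski's inequality, it suffices to prove that
\[
\|Tf\|_{\HT^{s,p}_{FIO}}\lesssim\|f\|_{\HT^{s+\sigma,p}_{FIO}}\qquad(f\in\Sw_{0})
\]
for every elementary $T$, where we may assume (E1) in case (2), and both (E1) and (E2) in case (3). Write $T=\Tlo+\Thi$, with $\Thi$ as in Proposition \ref{prop:high}.

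\smallskip
\emph{High frequencies.}
Put $t:=s+s(p)$ and $v:=s+\sigma-s(p)$. Then $t-v<r/2$ by \eqref{eq:sigma}. The conditions on $s$ say that $t\leq r$ and $v\geq-r/2$, where $t=r$ occurs only under (E1), and $v=-r/2$ only under (E2). So \eqref{eq:Sobolev} and Proposition \ref{prop:high} give
\[
\|\Thi f\|_{\HT^{s,p}_{FIO}}\lesssim\|\Thi f\|_{W^{t,p}}\lesssim\|f\|_{W^{v,p}}\lesssim\|f\|_{\HT^{s+\sigma,p}_{FIO}}.
\]

\smallskip
\emph{Low frequencies.}
For $k\geq3$ and $l\geq1$, put
\[
c_{k,0}:=\sum_{j\leq\min(k/2,\,k-3)}\psi_{j}(D)a_{k},\qquad
c_{k,l}:=\begin{cases}\psi_{\lfloor k/2\rfloor+l}(D)a_{k}&\text{if }\lfloor k/2\rfloor+l\leq k-3,\\0&\text{otherwise.}\end{cases}
\]
Then $\sum_{l\geq0}c_{k,l}=\sum_{j\leq k-3}\psi_{j}(D)a_{k}$, so that
\[
\Tlo f=\sum_{l\geq0}\sum_{k\geq3}(2^{-k\sigma}c_{k,l})\,\chi_{k}'(D)\lb D\rb^{\sigma}f,
\]
where the sequence $\chi'_{k}:=2^{k\sigma}\lb\cdot\rb^{-\sigma}\chi_{k}$ is admissible. For every $l\geq0$, the Fourier support of $c_{k,l}$ lies in $\{|\xi|\leq\min(2^{l}2^{k/2},2^{k-3})\}$, and \eqref{eq:elem} gives $\|c_{k,l}\|_{\infty}\lesssim2^{-lr}$. Since $c_{k,l}=0$ unless $k\geq2l$, and $\sigma\geq0$, it follows that
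\[
\|2^{-k\sigma}c_{k,l}\|_{\infty}\lesssim2^{-l(r+2\sigma)}.
\]
By \eqref{eq:sigma}, we can choose $\gamma$ with $4s(p)<\gamma<r+2\sigma$. Proposition \ref{prop:low}, applied for each $l$ with $\lambda=2^{l}$, now yields
\[
\|\Tlo f\|_{\HT^{s,p}_{FIO}}\lesssim\sum_{l\geq0}2^{l(\gamma-r-2\sigma)}\|\lb D\rb^{\sigma}f\|_{\HT^{s,p}_{FIO}}\lesssim\|f\|_{\HT^{s+\sigma,p}_{FIO}}.\qedhere
\]
\end{proof}

\begin{remark}
The symbol enters the proof only through Lemma \ref{lem:elem}. So in cases (1) and (2) the operator norm is controlled by the constants $C_{\alpha}$ in Definition \ref{def:rough} with $|\alpha|\leq2n+2$, and in case (3) by $\|b\|_{\Hrinf}$.
\end{remark}

\begin{remark}
The restriction $1<p<\infty$, which is also present in \cite{Roz22}, is needed here for the multiplier theorem, the square functions and the maximal inequality. Our argument does not recover the results of \cite{LRS25} for $p=1$ and $p=\infty$.
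\end{remark}

\end{document}
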